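\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{{\bf A short proof of the Liouville heat kernel estimates\\ for $k$-coarse MBRW}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Zeitouni and Zhang proved that the off-diagonal Liouville heat kernel of the $k$-coarse modified branching random walk decays at short times with an exponent that is within $\e$ of $1/(1+\gamma^2/2)$, provided $\gamma<1/2$ and $k$ is large. We give a short proof of this theorem. Both bounds come from one estimate on the coarse field, which is proved by a recursion for a negative moment. The fine field is averaged out. The proof also shows that it is enough to take $k$ of order $\e^{-4}$, whatever the two endpoints.
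\end{abstract}

\section{Introduction}

Liouville Brownian motion, constructed in \cite{GRV16,Ber15}, is planar Brownian motion run with a clock given by the exponential of a logarithmically correlated Gaussian field. Its heat kernel was constructed in \cite{GRV14}, and the first off-diagonal bounds, with non-matching exponents, appear in \cite{MRVZ16,AK16}. For the Gaussian free field, the existence of the short time exponent was proved in \cite{DZZ19}, and much finer bounds are known when $\gamma=\sqrt{8/3}$ \cite{AKKM}.

Ding, Zeitouni and Zhang \cite{DZZ18} found a family of fields for which the exponent can be computed to any prescribed accuracy. The covariances of these fields differ from $\log(1/|x-y|)$ by bounded functions, and yet the exponent is not the one suggested by Watabiki's formula \cite{Wa93}. The purpose of this paper is to give a simpler proof of their theorem.

Let $\T=\R^2/(4\Z)^2$, fix an integer $k\ge1$, and put $K=2^k$. Let $A(x,y;R)$ be the fraction of the disc of radius $R$ about $x$ in $\T$ that is covered by the disc of radius $R$ about $y$. Let $h_0,h_1,\dots$ be independent centered Gaussian fields on $\T$ with
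\begin{equation}\label{eq-cov}
\E h_j(x)h_j(y)=A(x,y;K^{-j})\log K .
\end{equation}
The \emph{$k$-coarse modified branching random walk} (MBRW), which originates in \cite{DZ18}, is the random distribution $h=\sum_{j\ge0}h_j$. We write $\P$ for its law. With $X$ a standard Brownian motion independent of $h$, set formally
$$
\mu(dz)=e^{\gamma h(z)-\frac{\gamma^2}2\E h(z)^2}dz,\qquad
F(u)=\int_0^u e^{\gamma h(X_v)-\frac{\gamma^2}2\E h(X_v)^2}dv .
$$
The Liouville Brownian motion (LBM) is $Y_t=X_{F^{-1}(t)}$, and the Liouville heat kernel (LHK) $p_t^\gamma(x,y)$ is its transition density with respect to $\mu$. Precise definitions are recalled in Section~\ref{sec-LBM}. The following is \cite[Theorem 1.1]{DZZ18}, with an explicit condition on $k$.

\begin{theorem}\label{thm-main}
There is a universal constant $C$ with the following property. Let $0\le\gamma<\frac12$, $0<\e<1$ and $k\ge C\e^{-4}$, and let $x\ne y$ be points of $\T$. Then, $\P$-a.s., there exists $T_0=T_0(x,y,\gamma,k,\e,h)>0$ such that for all $0<t<T_0$,
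\begin{equation}\label{eq-main}
\exp\Big(-t^{-\frac1{1+\frac12\gamma^2}-\e}\Big)\le p_t^\gamma(x,y)\le\exp\Big(-t^{-\frac1{1+\frac12\gamma^2}+\e}\Big).
\end{equation}
\end{theorem}

Nothing is lost by assuming $\e<1$, since both bounds weaken as $\e$ grows.

\begin{remark}
The proof in \cite{DZZ18} has three parts. The first consists of two percolation theorems adapted from \cite{DZ18}, which rest on a nested block decomposition of paths and on a gluing construction. The second is a study of fast, very fast and slow points of the fine field, which supplies the input for those theorems; fast and slow boxes are also used in \cite{DZZ19}. The third consists of two uniform heat kernel estimates adapted from \cite{MRVZ16}. We use none of these results. Proposition~\ref{prop-cross} and its corollary replace the first part, the second part is not needed, and Lemma~\ref{lem-apriori} replaces the third. Apart from textbook facts and the connectivity of boundaries in $\Z^2$, we assume only the construction of the objects that appear in \eqref{eq-main}.
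\end{remark}

\noindent{\bf Heuristic.}
Let $N=K^r$ and $s=1/N$, and split $h$ into the \emph{coarse field} $\varphi_r=\sum_{j<r}h_j$ and the \emph{fine field} $\sum_{j\ge r}h_j$. Call a box of side $s$ good if $|\varphi_r|\le\delta\log N$ near it. The LBM should cross a good box in time about $N^{-2-\gamma^2/2}$. If a journey from $x$ to $y$ must use about $N$ good boxes, and can be made through about $N$ of them, then making it in time $t\approx N^{-1-\gamma^2/2}$ has probability about $e^{-N}$. This is \eqref{eq-main}.

This picture is that of \cite{DZZ18}. We make it rigorous through three observations.
\begin{enumerate}[(1)]
\item A crossing at one scale contains order $K$ well separated crossings at the next scale, whose locations can be chosen in only $e^{O(K)}$ ways. By the arithmetic--geometric mean inequality, a negative moment of the minimal crossing weight then loses only a universal factor per scale. It follows that every crossing meets many good boxes.
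\item The same fact, applied to the contours that separate $x$ from $y$, shows that there is a short good path from $x$ to $y$.
\item The path, and the stopping times that we use, depend on $h$ only through the coarse field. So the fine field can be integrated out. A first moment suffices for the lower bound, and a Chernoff bound for i.i.d.\ variables suffices for the upper bound.
\end{enumerate}

Several ingredients have earlier sources. Proposition~\ref{prop-cross} is a variant of \cite[Theorem 1.5]{DZ18}. The extraction of separated crossings, and the passage from crossings to short paths by duality, both appear in that paper. Using the arithmetic--geometric mean inequality for negative moments is familiar from multiplicative cascades \cite{Mol96}, and the union bound over paths is as for greedy lattice animals \cite{CGGK93}. The count in (2) is the width--length inequality for networks \cite{Duf62}. Forcing Brownian motion along a tube, and obtaining regularity of the LHK from the Green function, go back to \cite{MRVZ16}.

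\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec-prelim} collects the basic properties of the field and proves a crude estimate on the LHK. Section~\ref{sec-good} treats the geometry of the coarse field. The lower and upper bounds in \eqref{eq-main} are proved in Sections~\ref{sec-lower} and~\ref{sec-upper}.

\medskip
\noindent{\bf Notation convention.}
We view the fields as periodic functions on $\R^2$, and lift $X$ to $\R^2$ when convenient. From now on $|\cdot|$ is the $\ell^\infty$ norm, or the distance it induces on $\T$. Diameters refer to this norm, and $Q(z,\ell)=\{w:|w-z|\le\ell\}$. We fix lifts of $x$ and $y$ with $|x-y|\le2$. Throughout,
$$
\alpha=1+\tfrac12\gamma^2,\qquad \delta=\e/10,\qquad s_j=K^{-j},\qquad \Lambda_j=s_j\Z^2,\qquad N=K^r,\qquad s=s_r=1/N .
$$
The integer $k\ge7$ is fixed and $r\to\infty$. We let $x_r,y_r$ be points of $\Lambda_r$ nearest to $x,y$. The constants $c_0,C_0,C_1,C_2$ are universal, while $C_h$ is an a.s.\ finite random constant that may change from line to line. The symbols $P^x,E^x$ refer to the Brownian motion started at $x$, with the field frozen.

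\section{Preliminaries}\label{sec-prelim}

\subsection{The layers of the field}

The covariance \eqref{eq-cov} is Lipschitz, so we may take each $h_j$ continuous. Each $h_j$ is stationary with variance $\log K$. Two more properties can be read off from \eqref{eq-cov}.

\smallskip
\noindent\emph{Finite range.} The restrictions of $(h_i)_{i\ge j}$ to sets at mutual distance at least $2s_j$ in $\T$ are independent.

\smallskip
\noindent\emph{Scaling.} For $j\ge1$, the law of the sequence $(h_{j+i}(z+s_j\,\cdot))_{i\ge0}$, restricted to $Q(0,4)$, depends on neither $j$ nor $z$.

\smallskip
Moreover, the law of $k^{-1/2}h_j(z+s_j\,\cdot)$ on $Q(0,4)$ does not depend on $k$. Only two laws occur, one for $j=0$ and one for $j\ge1$. By Fernique's theorem, the supremum of a continuous Gaussian field on a compact set has all exponential moments. Hence there is a universal constant $C_0$ such that, for all $j\ge0$ and all $z$,
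\begin{equation}\label{eq-M}
\E e^{M_j(z)/\sqrt k}\le C_0,\qquad\text{where } M_j(z)=\max_{Q(z,4s_j)}|h_j| .
\end{equation}

\subsection{The LBM and the LHK}\label{sec-LBM}

Since $\E\varphi_r(z)^2=\log N$, the natural approximations of $\mu$ and $F$ are
$$
\mu_r(dz)=N^{-\gamma^2/2}e^{\gamma\varphi_r(z)}dz,\qquad H_r(u)=N^{-\gamma^2/2}\int_0^ue^{\gamma\varphi_r(X_v)}dv .
$$
We take as given the standard construction that gives meaning to Theorem~\ref{thm-main}. See \cite{GRV16,GRV14}, \cite[Section 3]{MRVZ16} and \cite[Theorem 6.2.1]{FOT11}, and \cite[Section 2.3]{DZZ18} for the present field. It provides the following, $\P$-a.s.
\begin{enumerate}[(i)]
\item The measures $\mu_r$ converge weakly to a finite measure $\mu$, which has full support and does not charge polar sets.
\item $H_r\to F$ locally uniformly in $P^x$-probability. The limit $F$ is the positive continuous additive functional with Revuz measure $\mu$. It is strictly increasing and unbounded.
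\item $Y$ is a $\mu$-symmetric diffusion. Its Dirichlet form is $\frac12\int_\T\nabla u\cdot\nabla v\,dz$, defined on the quasi-continuous functions of $H^1(\T)$ that lie in $L^2(\mu)$. It has a transition density $p_t=p_t^\gamma$ with respect to $\mu$ that is jointly continuous on $(0,\infty)\times\T\times\T$.
\end{enumerate}
These statements are qualitative. To pass from hitting probabilities to pointwise values of $p_t$, we use the following rough estimate.

\begin{lemma}\label{lem-apriori}
$\P$-a.s., for all $0<t\le1$ and $z,w\in\T$,
$$
\frac1{\mu(\T)}-C_ht^{-2}|z-w|^{1/8}\le p_t(z,w)\le C_ht^{-2}.
$$
\end{lemma}

\begin{proof}
Only the layers with $2s_j>|z-w|$ contribute to $\E\varphi_r(z)\varphi_r(w)$, so this covariance is at most $\log(2K/|z-w|)$. By Fatou's lemma, the energy $I=\iint|z-w|^{-1}\mu(dz)\mu(dw)$ satisfies
$$
\E I\le(2K)^{\gamma^2}\iint_{\T\times\T}|z-w|^{-1-\gamma^2}dz\,dw<\infty .
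$$
Since $\mu(Q(z,\ell))^2\le2\ell I$ for all $z$ and $\ell$, summing over dyadic annuli gives
$$
\sup_z\int|z-w|^{-1/4}\mu(dw)\le C_h .
$$
Let $g$ be the Green function of $\frac12\Delta$ on $\T$, so that $-\frac12\Delta g=\delta_0-\frac1{16}$. It differs by a Lipschitz function from $-\pi^{-1}$ times the logarithm of the Euclidean distance to $0$. As $\log(1+a)\le8a^{1/8}$ for $a\ge0$, the difference $|g(z-w)-g(z'-w)|$ is at most a constant times $|z-z'|^{1/8}(|z-w|^{-1/8}+|z'-w|^{-1/8})$. Writing $\|\cdot\|$ for the norm of $L^2(\mu)$, we obtain
\begin{equation}\label{eq-green}
\|g(z-\cdot)-g(z'-\cdot)\|\le C_h|z-z'|^{1/8}.
\end{equation}

Let $f\in L^2(\mu)$ and $u=\int p_t(\cdot,w)f(w)\mu(dw)$. Put $\phi=-\mathcal Lu$, where $\mathcal L$ is the generator of $Y$. The spectral theorem gives $\|\phi\|\le\|f\|/t$. Testing the Dirichlet form against smooth functions gives $-\frac12\Delta u=\phi\mu$ in the sense of distributions. Hence
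$$
u(z)=\text{const}+\int g(z-w)\phi(w)\mu(dw).
$$
Indeed, the right side is continuous by \eqref{eq-green}, and the identity holds Lebesgue-a.e.\ for the quasi-continuous version of $u$. It therefore holds off a polar set, thus $\mu$-a.e., and thus everywhere, because $u$ is continuous and $\mu$ has full support.

By Cauchy--Schwarz, $|u(z)-u(z')|\le C_ht^{-1}|z-z'|^{1/8}\|f\|$. Since $f$ is arbitrary,
$$
\|p_t(z,\cdot)-p_t(z',\cdot)\|\le C_ht^{-1}|z-z'|^{1/8}.
$$
Averaging over $z'$ with respect to $\mu$, and using $\int p_t(z',\cdot)\mu(dz')=1$, we also get $\|p_t(z,\cdot)\|\le C_ht^{-1}$. Now $p_t(z,w)$ is the inner product of $p_{t/2}(z,\cdot)$ and $p_{t/2}(w,\cdot)$. This gives the upper bound, and also $|p_t(z,w)-p_t(w,w)|\le C_ht^{-2}|z-w|^{1/8}$. Finally, $p_t(w,w)=\|p_{t/2}(w,\cdot)\|^2\ge1/\mu(\T)$ by Cauchy--Schwarz.
\end{proof}

\section{Good points of the coarse field}\label{sec-good}

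A subset of $\Lambda_j$ is called \emph{connected} if it is connected in the graph that joins each point to its eight neighbors. When only horizontal and vertical steps are allowed, we use the term \emph{nearest-neighbor}.

\begin{defn}[Good points]
A point $v\in\Lambda_r$ is \emph{good} if $|\varphi_r|\le\delta\log N$ on $Q(v,2s)$.
\end{defn}

\begin{prop}\label{prop-cross}
There is a universal constant $C_1$ such that, if $k\ge C_1\delta^{-4}$ and $x$ is fixed, then $\P$-a.s.\ the following holds for all large $r$. Every connected set $\Gamma\subset\Lambda_r$ of diameter $\ell\le6$ with $\Gamma\subset Q(x_r,\ell)$ contains at least $\ell N^{1-\delta}$ good points.
\end{prop}

\begin{proof}
Let $\theta=3/\delta$ and $q=1/(\theta\sqrt k)\le1$. For $0\le j\le r$, give $v\in\Lambda_r$ the weight
$$
W_j(v)=\exp\Big(-\theta\sum_{i=j}^{r-1}\max_{Q(v,2s)}|h_i|\Big).
$$
For $1\le j\le r$ and $z\in\Lambda_j$, a \emph{$(j,z)$-crossing} is a connected subset of $\Lambda_r\cap Q(z,2s_j)$ of diameter at least $s_j$. We will use the following fact.
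\begin{equation}\label{eq-sub}
\text{A connected set of diameter at least $s_j$ that meets $Q(z,s_j)$ contains a $(j,z)$-crossing.}
\end{equation}
Indeed, either the set lies in $Q(z,2s_j)$, or it contains a path from $Q(z,s_j)$ to $\partial Q(z,2s_j)$, which we stop on arrival.

Let $D_j(z)$ be the minimum of $\sum_{v\in\Gamma}W_j(v)$ over all $(j,z)$-crossings $\Gamma$. It depends only on the restriction of $(h_i)_{i\ge j}$ to $Q(z,4s_j)$. By stationarity, $b_j=\E D_j(z)^{-q}$ does not depend on $z$. Since $W_r=1$, we have $b_r\le1$.

\medskip
\noindent{\bf Step 1.} We show that, for a universal constant $C_2\ge C_0$,
\begin{equation}\label{eq-rec}
b_j\le C_2K^{-q}\,b_{j+1},\qquad 1\le j<r .
\end{equation}
There are at most $(4K+1)^28^{K-1}\le16^K$ self-avoiding paths with $K$ points in $\Lambda_{j+1}\cap Q(z,2s_j)$. Put $m=K/128$. By the pigeonhole principle, each such path has $m$ points that are congruent modulo $10\Lambda_{j+1}$. Choose one such set of $m$ points for each path, and let $\mathcal S$ be the resulting deterministic family of sets.

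Let $\Gamma$ be a $(j,z)$-crossing, and round its points to the nearest points of $\Lambda_{j+1}$, rounding ties upward. The result is a connected subset of $\Lambda_{j+1}\cap Q(z,2s_j)$ of diameter at least $(K-1)s_{j+1}$. It contains a self-avoiding path with $K$ points, and hence some $S\in\mathcal S$. By \eqref{eq-sub}, $\Gamma$ contains a $(j+1,w)$-crossing for each $w\in S$, and these crossings are disjoint. Also $W_j\ge e^{-\theta M_j(z)}W_{j+1}$ on $\Gamma$. Therefore, by the arithmetic--geometric mean inequality,
$$
D_j(z)\ge e^{-\theta M_j(z)}\min_{S\in\mathcal S}\sum_{w\in S}D_{j+1}(w)\ge m\,e^{-\theta M_j(z)}\min_{S\in\mathcal S}\prod_{w\in S}D_{j+1}(w)^{1/m}.
$$
For fixed $S$, the boxes $Q(w,4s_{j+1})$, $w\in S$, are at mutual distance at least $2s_{j+1}$. So the variables $D_{j+1}(w)$, $w\in S$, are independent. The whole family $D_{j+1}(\cdot)$ is independent of $M_j(z)$. Raise the last display to the power $-q$, bound the maximum over $\mathcal S$ by a sum, and use \eqref{eq-M} and Jensen's inequality:
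$$
b_j\le C_0m^{-q}\,\E\Big[\Big(\sum_{S\in\mathcal S}\prod_{w\in S}D_{j+1}(w)^{-q}\Big)^{1/m}\Big]\le C_0m^{-q}\big(16^K\,b_{j+1}^{\,m}\big)^{1/m}.
$$
Since $K/m=128$, this is \eqref{eq-rec} with $C_2=128\cdot16^{128}C_0$.

\medskip
\noindent{\bf Step 2.} We now restore the layers $i<j$ and count good points. The total $W_0$-weight of any $(j,z)$-crossing is at least
$$
\hat D_j(z)=D_j(z)\prod_{i<j}e^{-\theta M_i(z)} .
$$
The factors are independent, so \eqref{eq-M} and \eqref{eq-rec} give $\E\hat D_j(z)^{-q}\le C_2^r(Ns_j)^{-q}$. By Markov's inequality,
$$
\P\big(\hat D_j(z)\le s_jN^{1-\delta/2}\big)\le C_2^rN^{-q\delta/2}=\big(C_2\,2^{-\delta^2\sqrt k/6}\big)^r\le2^{-r},
$$
provided $k\ge C_1\delta^{-4}$ with $C_1$ large. There are at most $r(16K+1)^2$ pairs $(j,z)$ with $1\le j\le r$ and $z\in\Lambda_j\cap Q(x,8Ks_j)$. By the Borel--Cantelli lemma, a.s.\ for all large $r$, we have $\hat D_j(z)>s_jN^{1-\delta/2}$ for all of these pairs.

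Let $\Gamma$ be as in the statement. We may assume $\ell\ge s$, since the case $\ell=0$ is trivial. Let $j\ge1$ be the smallest index with $s_j\le\ell$, so that $\ell\le6Ks_j$. Let $z\in\Lambda_j$ be nearest to some point of $\Gamma$. Then $|z-x|\le8Ks_j$, and \eqref{eq-sub} yields
$$
\sum_{v\in\Gamma}W_0(v)\ge\frac{\ell N^{1-\delta/2}}{6K}.
$$
A good point has weight at most $1$, and any other point has weight at most $N^{-\theta\delta}=N^{-3}$. Since $\Gamma$ has at most $(\ell N+1)^2\le24\ell N^2$ points, the number of its good points is at least $\ell\big(N^{1-\delta/2}/(6K)-24/N\big)$. This exceeds $\ell N^{1-\delta}$ for large $r$.
\end{proof}

We assume from now on that $k\ge C_1\delta^{-4}$. To produce a short good path we need a standard lattice fact \cite[Lemma 2]{Tim13}; see also \cite{DP96}. Let $V$ be a box of the square lattice, let $B\subset V$ be nearest-neighbor connected, and let $w\in V\setminus B$. The \emph{boundary of $B$ visible from $w$} is the set of points that have a nearest neighbor in $B$ and are joined to $w$ by a nearest-neighbor path in $V\setminus B$. The fact is that this set is connected, in the eight-neighbor sense.

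\begin{cor}\label{cor-path}
$\P$-a.s., for all large $r$, there is a nearest-neighbor path $x_r=v_0,v_1,\dots,v_{n+1}=y_r$ in $\Lambda_r$ such that $1\le n\le96N^{1+\delta}$ and $v_1,\dots,v_n$ are good.
\end{cor}

\begin{proof}
Take $r$ so large that the conclusion of Proposition~\ref{prop-cross} holds at both $x$ and $y$, that $|x_r-y_r|>s$, and that $y_r\in V:=\Lambda_r\cap Q(x_r,3)$. Consider the nearest-neighbor paths in $V$ whose points, other than $x_r$ and $y_r$, are all good. Let $d(v)\le\infty$ be the least number of steps of such a path from $x_r$ to $v$.

For each integer $1\le i<d(y_r)$, let $\Gamma_i$ be the boundary of $\{d<i\}$ visible from $y_r$, and let $\ell$ be its diameter. The set $\Gamma_i$ is connected, contains neither $x_r$ nor $y_r$, and meets every nearest-neighbor path between them in $V$. Its good points satisfy $d=i$.

We claim that $\Gamma_i$ lies in $Q(x_r,\ell)$ or in $Q(y_r,\ell)$; in particular $\ell>0$. This is clear if $\ell=6$. If $\ell<6$, the smallest axis-parallel rectangle containing $\Gamma_i$ misses a full row and a full column of $V$. Its complement in $V$ is then nearest-neighbor connected. So the rectangle must contain $x_r$ or $y_r$, and the claim follows.

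Thus $\Gamma_i$ has at least $\ell N^{1-\delta}$ good points. The function $\rho(v)=|v-x_r|^{-1}+|v-y_r|^{-1}$ is at least $1/\ell$ on $\Gamma_i$, so $\sum_{v:\,d(v)=i}\rho(v)\ge N^{1-\delta}$. Summing over $i$,
$$
(d(y_r)-1)N^{1-\delta}\le\sum_{v\in V\setminus\{x_r,y_r\}}\rho(v)\le2\sum_{j=1}^{6N}8j\cdot\frac Nj=96N^2 .
$$
In particular $d(y_r)$ is finite, and a shortest path has the required properties.
\end{proof}

\section{Lower bound}\label{sec-lower}

We force the Brownian motion to follow the path of Corollary~\ref{cor-path} and to end very close to $y$. Lemma~\ref{lem-apriori} then takes care of the remaining distance.

\subsection{A hitting probability}

\begin{lemma}\label{lem-hit}
Let $\varsigma_r$ be the hitting time of $Q(y,e^{-N})$ by the LBM. Then, $\P$-a.s., for all large $r$,
$$
P^x\big(\varsigma_r\le\tfrac12N^{-\alpha+3\delta}\big)\ge\exp(-N^{1+2\delta}).
$$
\end{lemma}

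\begin{proof}
Let $\mathcal E_r$ be the event that a path as in Corollary~\ref{cor-path} exists. On $\mathcal E_r$, choose one by a fixed rule that depends only on $\varphi_r$. Set
$$
B_i=Q(v_{i+1},s/2)\quad(0\le i<n),\qquad B_n=Q(y_r,s/2)\cap Q(y,e^{-N}).
$$
Then $x\in B_0$, the area of $B_n$ is at least $e^{-2N}$, and both $B_{i-1}$ and $B_i$ lie in $Q(v_i,3s/2)$ for $1\le i\le n$. Let $\mathcal B$ be the event that, for each $1\le i\le n$, the Brownian motion stays in $Q(v_i,2s)$ during $[(i-1)s^2,is^2]$ and $X_{is^2}\in B_i$.

Brownian motion killed on leaving $Q(0,2)$ has a transition density at time $1$ that is at least some $c_0\in(0,1)$ on $Q(0,3/2)\times Q(0,3/2)$. By scaling and the Markov property,
\begin{equation}\label{eq-tube}
P^x(\mathcal B)\ge c_0^{\,n}e^{-2N}\ge2\exp(-N^{1+2\delta})
\end{equation}
for large $r$.

Let $T=ns^2$. On $\mathcal B$ we have $\varsigma_r\le F(T)$. Since $v_1,\dots,v_n$ are good, we also have on $\mathcal B$ that
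$$
H_r(T)\le TN^{-\gamma^2/2+\gamma\delta}\le96N^{-\alpha+2\delta}.
$$
Neither $T$ nor $\mathcal B$ involves the fine field. For $r'>r$, the mean of $H_{r'}(T)$ over the fine field is $H_r(T)$. Letting $r'\to\infty$, Fatou's lemma gives
$$
\E\big[\one_{\mathcal E_r}E^x[F(T)\mid\mathcal B]\big]\le96N^{-\alpha+2\delta}.
$$
Since $\sum_rN^{-\delta}<\infty$, Markov's inequality and the Borel--Cantelli lemma show that, a.s.\ for all large $r$, we have $E^x[F(T)\mid\mathcal B]\le\frac14N^{-\alpha+3\delta}$. In that case $F(T)\le\frac12N^{-\alpha+3\delta}$ with conditional probability at least $\frac12$ given $\mathcal B$. Together with \eqref{eq-tube}, this proves the lemma.
\end{proof}

\subsection{Proof of the lower bound in \eqref{eq-main}}

Given a small $t$, let $r$ be the smallest integer with $N^{-\alpha+3\delta}\le t$. Then $r\to\infty$ as $t\to0$, and
$$
t\ge N^{-2},\qquad N\le Kt^{-1/(\alpha-3\delta)} .
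$$
By Lemma~\ref{lem-apriori}, once $t$ is small, every $u\in[t/2,t]$ and $z\in Q(y,e^{-N})$ satisfy
$$
p_u(z,y)\ge\frac1{\mu(\T)}-4C_hN^4e^{-N/8}\ge\frac1{2\mu(\T)} .
$$
Apply the strong Markov property at $\varsigma_r$ to the event that $Y_t$ lies in a small ball about $y$. Divide by the $\mu$-measure of the ball, and let the ball shrink. By continuity of the LHK and Lemma~\ref{lem-hit}, we get
$$
p_t(x,y)\ge E^x\big[p_{t-\varsigma_r}(Y_{\varsigma_r},y);\ \varsigma_r\le t/2\big]\ge\frac{\exp(-N^{1+2\delta})}{2\mu(\T)} .
$$
Since $\delta=\e/10$, we have $\frac{1+2\delta}{\alpha-3\delta}<\frac1\alpha+\e$. The lower bound in \eqref{eq-main} follows for all small $t$.\qed

\section{Proof of the upper bound in \eqref{eq-main}}\label{sec-upper}

Let $\ell_0=|x-y|/2\le1$, and let $\tau$ be the first time that $X$ is at distance $\ell_0$ from its starting point. The corresponding time for the LBM is $F(\tau)$. In Lemma~\ref{lem-exit} below we show that, a.s.\ for all large $r$,
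\begin{equation}\label{eq-exit}
P^x\big(F(\tau)\le N^{-\alpha-4\delta}\big)\le\exp(-N^{1-3\delta}).
\end{equation}
The same then holds with $y$ in place of $x$.

Given a small $t$, let $r$ be the largest integer with $N^{-\alpha-4\delta}\ge t$, so that $N\ge K^{-1}t^{-1/(\alpha+4\delta)}$. Every point of $\T$ is at distance at least $\ell_0$ from $x$ or from $y$. Hence, by symmetry of the LHK and Lemma~\ref{lem-apriori},
\begin{align*}
p_t(x,y)&=\int p_{t/2}(x,z)\,p_{t/2}(y,z)\,\mu(dz)\\
&\le4C_ht^{-2}\big(P^x(F(\tau)\le t)+P^y(F(\tau)\le t)\big)\le8C_ht^{-2}\exp(-N^{1-3\delta}).
\end{align*}
Since $\frac{1-3\delta}{\alpha+4\delta}>\frac1\alpha-\e$, this gives the upper bound in \eqref{eq-main} for all small $t$. The next lemma therefore completes the proof of Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-exit}
$\P$-a.s., \eqref{eq-exit} holds for all large $r$.
\end{lemma}

\begin{proof}
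Let $\mathcal E_r'$ be the event that the conclusion of Proposition~\ref{prop-cross} holds at $x$. It depends only on $\varphi_r$. Condition on $h_0,\dots,h_{r-1}$, assume that $\mathcal E_r'$ occurs, and set $n=\lceil N^{1-2\delta}\rceil$.

Let $U$ be the union of the boxes $Q(v,s/2)$ over all good $v$, and let $\sigma_1$ be the hitting time of $U$ by $X$. Let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $X$ is in $U$ and at distance at least $4s$ from each of $X_{\sigma_1},\dots,X_{\sigma_i}$. Let $\tau_i$ be the first time after $\sigma_i$ at which $X$ is at distance $s$ from $X_{\sigma_i}$. Then $\sigma_i<\tau_i<\sigma_{i+1}$ whenever $\sigma_i$ is finite.

We claim that $\sigma_{n+1}\le\tau$ when $r$ is large. The points $v\in\Lambda_r$ for which $X[0,\tau]$ meets $Q(v,s/2)$ form a connected set. This set contains $x_r$, and its diameter lies between $\ell_0-s$ and $3$. It therefore has at least $(\ell_0-s)N^{1-\delta}>100n$ good points. If $\sigma_{n+1}>\tau$, each of them would lie within $9s/2$ of some $X_{\sigma_i}$ with $i\le n$ and $\sigma_i\le\tau$. There are at most $100n$ such lattice points, which proves the claim.

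For $i\le n$, consider the clock of the fine field along the piece $X[\sigma_i,\tau_i]$,
$$
\xi_i=\lim_{r'\to\infty}s^{-2}\int_{\sigma_i}^{\tau_i}\prod_{j=r}^{r'-1}\Big(K^{-\gamma^2/2}e^{\gamma h_j(X_u)}\Big)\,du .
$$
Given $X$, this is the limit of a nonnegative martingale, so it exists a.s. Each piece lies in $Q(v,2s)$ for some good $v$. Letting $r'\to\infty$ in $H_{r'}(\tau)$, we find that a.s.
\begin{equation}\label{eq-clock}
F(\tau)\ge s^2N^{-\gamma^2/2-\gamma\delta}\sum_{i=1}^n\xi_i\ge N^{-1-\alpha-\delta}\sum_{i=1}^n\xi_i .
\end{equation}

Under the joint law of $X$ and the fine field, the $\xi_i$ are i.i.d., with a law that depends only on $k$ and $\gamma$. To see this, first condition on $X$. The pieces lie in $Q(x,1)$ and are at mutual distance at least $2s$, so the $\xi_i$ are conditionally independent by the finite range property. By the scaling property, the conditional law of $\xi_i$ is a function of the rescaled piece
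$$
\big(s^{-1}(X_{\sigma_i+s^2u}-X_{\sigma_i})\big)_{0\le u\le(\tau_i-\sigma_i)/s^2},
$$
and this function is the same for all $i$ and $r$. By the strong Markov property, the rescaled pieces are independent Brownian motions run until they leave $Q(0,1)$. This proves the assertion.

The common law is not concentrated at $0$. Indeed, it is also the law of the same limit taken with $r=1$ along the initial piece of $X$. As $h_0$ is bounded, that limit is comparable to the value of $F$ at the exit time of $Q(x,s_1)$, which is positive. So the mean of $e^{-\xi_i}$ equals $e^{-\kappa}$ for some $\kappa=\kappa(k,\gamma)>0$.

By \eqref{eq-clock}, the event in \eqref{eq-exit} forces $\sum_{i\le n}\xi_i\le N^{1-3\delta}$. The Chernoff bound gives
$$
\E\Big[\one_{\mathcal E_r'}\,P^x\big(F(\tau)\le N^{-\alpha-4\delta}\big)\Big]\le\exp\big(N^{1-3\delta}-\kappa N^{1-2\delta}\big).
$$
By Markov's inequality, the $\P$-probability that $\mathcal E_r'$ occurs and \eqref{eq-exit} fails is at most $\exp(2N^{1-3\delta}-\kappa N^{1-2\delta})$. This is summable in $r$. The Borel--Cantelli lemma and Proposition~\ref{prop-cross} finish the proof.
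\end{proof}

\begin{thebibliography}{99}

\bibitem{AK16} S. Andres and N. Kajino. Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166 (2016), 713--752.

\bibitem{AKKM} S. Andres, N. Kajino, K. Kavvadias and J. Miller. Two-sided heat kernel bounds for $\sqrt{8/3}$-Liouville Brownian motion. arXiv:2507.13269.

\bibitem{Ber15} N. Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 947--964.

\bibitem{CGGK93} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{DP96} J.-D. Deuschel and A. Pisztora. Surface order large deviations for high-density percolation. \emph{Probab. Theory Related Fields} 104 (1996), 467--482.

\bibitem{DZZ18} J. Ding, O. Zeitouni and F. Zhang. On the Liouville heat kernel for $k$-coarse MBRW. \emph{Electron. J. Probab.} 23 (2018), no.~62. Numbering follows arXiv:1701.01201.

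\bibitem{DZZ19} J. Ding, O. Zeitouni and F. Zhang. Heat kernel for Liouville Brownian motion and Liouville graph distance. \emph{Comm. Math. Phys.} 371 (2019), 561--618.

\bibitem{DZ18} J. Ding and F. Zhang. Non-universality for first passage percolation on the exponential of log-correlated Gaussian fields. \emph{Probab. Theory Related Fields} 171 (2018), 1157--1188.

\bibitem{Duf62} R. J. Duffin. The extremal length of a network. \emph{J. Math. Anal. Appl.} 5 (1962), 200--215.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{GRV14} C. Garban, R. Rhodes and V. Vargas. On the heat kernel and the Dirichlet form of Liouville Brownian motion. \emph{Electron. J. Probab.} 19 (2014), no.~96.

\bibitem{GRV16} C. Garban, R. Rhodes and V. Vargas. Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016), 3076--3110.

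\bibitem{MRVZ16} P. Maillard, R. Rhodes, V. Vargas and O. Zeitouni. Liouville heat kernel: regularity and bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1281--1320.

\bibitem{Mol96} G. M. Molchan. Scaling exponents and multifractal dimensions for independent random cascades. \emph{Comm. Math. Phys.} 179 (1996), 681--702.

\bibitem{Tim13} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\bibitem{Wa93} Y. Watabiki. Analytic study of fractal structure of quantized surface in two-dimensional quantum gravity. \emph{Progr. Theoret. Phys. Suppl.} 114 (1993), 1--17.

\end{thebibliography}

\end{document}
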